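\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theom}{Theorem}

\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Egrp}{\mathsf E_{\mathrm{grp}}}

\begin{document}
\title{Compact metrizable structures and generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only textbook descriptive set theory, that homeomorphic isomorphism of compact metrizable structures in any countable language is Borel bireducible with the complete orbit equivalence relation. An arbitrary Borel action of a Polish group is reduced directly to homeomorphism of continua, the orbit being read off from a single generic point. We also give a uniform proof of the theorem of C.~Rosendal and J.~Zielinski that locally compact and Roelcke precompact Polish groups are classifiable by such structures.
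\end{abstract}

\maketitle

\section{Introduction}
This note concerns the compact metrizable structures of C.~Rosendal and J.~Zielinski \cite{RZ}, that is, compact metrizable spaces carrying countably many closed relations. Our purpose is to simplify the proofs of the two central results of \cite{RZ} on homeomorphic isomorphism of these structures. The first determines the complexity of that relation \cite[Propositions 1 and 5]{RZ}.

\begin{theom}[See Theorem \ref{complete}]
Whatever the countable relational language $\cL$, homeomorphic isomorphism of compact metrizable $\cL$-structures is Borel bireducible with the complete orbit equivalence relation $\Egrp$.
\end{theom}

The substance is the lower bound. For the empty language it is due to Zielinski \cite{Z1}, who derived it from M.~Sabok's theorem on Choquet simplices \cite{S}. The shortest earlier proof known to us is that of \cite{RZ}, which avoids Sabok's theorem and has two stages. The first starts from a complete action of ${\rm Iso}(\mathbb U)$, the isometry group of the Urysohn space. It uses that this group is topologically $2$-generated and embeds in a Roelcke precompact group to build structures all of whose isomorphisms are group translations. The second removes the relations by the chain of reductions in \cite{Z1}, which rests on a back-and-forth construction and on R.~D.~Anderson's extension theorem for Z-sets.

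Our main observation is that there is no need to force isomorphisms to be translations. Suppose a Polish group $G$ acts on $X$, and record a point $x$ by the function $g\mapsto g\inv x$, defined on a comeagre subset of a compactification of $G$. If \emph{any} homeomorphism of the compactification matches the functions of $x$ and $y$, then by the Baire category theorem it sends some $g\in G$ to some $h\in G$ with $g\inv x=h\inv y$. This already puts $x$ and $y$ in the same orbit. So the structure need not remember the group operation, and unary predicates suffice. These are then removed in one explicit step, by lining up cones over them along an arc. None of the ingredients listed in the previous paragraph is used.

The second result is \cite[Theorem 2]{RZ}.

\begin{theom}[See Theorem \ref{groups}]
Topological isomorphism of Polish groups that are locally compact or Roelcke precompact is classifiable by compact metrizable structures, and hence Borel reducible to $\Egrp$.
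\end{theom}

In \cite{RZ} the compact, locally compact and Roelcke precompact cases are treated separately, and the locally compact case requires a proper invariant metric and a metric on the one-point compactification, both chosen in a Borel way. We use one metric and one construction. It applies with no extra work to all the locally Roelcke precompact groups of \cite{Z2}.

Several ideas below are borrowed. Applying Baire category in a compactification of the group, and taking the closure of the graph of multiplication as an invariant, both come from \cite{RZ}. The sets $A_n(x)$ of Section \ref{actions} are, in essence, those by which H.~Becker and A.~S.~Kechris embed a Borel $G$-space in a power of the space of closed subsets of $G$ \cite[\S 2.6]{BK}. Compactifying by distance functions is due to M.~Gromov \cite{G}. Marking a closed set as a limit of recognisable pieces is the method of \cite{Z1}, and cones and fans serve related purposes in \cite{CG,KV}. The upper bound follows an observation of Kechris and S.~Solecki (see \cite{Z1}), with a trick of V.~Klee \cite{Kl} in place of Anderson's theorem.

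Sections \ref{polish} and \ref{actions} are independent of each other. The further results of \cite{RZ}, such as those on isometric and bi-Lipschitz isomorphism, are not discussed here.

\section{Preliminaries}
\subsection{Spaces of compact structures}
Put $I=[0,1]$ and $\cQ=I^{\mathbb N}$. For $C$ compact metrizable, $K(C)$ is the space of its closed subsets with the Vietoris topology. A map $x\mapsto A(x)\in K(C)$ is Borel exactly when the condition $A(x)\cap W\neq\emptyset$ is Borel in $x$ for every open $W\subseteq C$.

Given a countable relational language $\cL$ with arity function $\alpha$, let $\mathfrak K_\cL(C)$ be the Polish space of all
\[
\big(M,(R^\cM)_{R\in\cL}\big)\in K(C)\times\prod_{R\in \cL}K(C^{\alpha(R)})
\quad\text{with}\quad R^\cM\subseteq M^{\alpha(R)}.
\]
Two such structures are \emph{homeomorphically isomorphic} if some homeomorphism between their domains carries each relation onto the corresponding one. We write $\cong_\cL$ for this relation on $\mathfrak K_\cL(\cQ)$. As every $C$ embeds in $\cQ$, a reduction to $\cong_\cL$ may be given with values in any $\mathfrak K_\cL(C)$.

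Besides the Tietze extension theorem and the existence of compatible left-invariant metrics on Polish groups, we use three standard facts.
\begin{enumerate}
\item[(F1)] A dense Polish subspace of a compact metrizable space is $G_\delta$, and so comeagre \cite[3.11]{K}.
\item[(F2)] If $X$ is standard Borel, $C$ is Polish, $B\subseteq X\times C$ is Borel and $W\subseteq C$ is open, then $\{x\mid B_x\cap W\text{ is non-meagre}\}$ is Borel \cite[16.1]{K}.
\item[(F3)] For $P$ Polish, there are Borel maps $s_n$ from the Effros Borel space $F(P)$ of closed subsets of $P$ to $P$ such that $\{s_n(F)\}_n$ is a dense subset of each non-empty $F$ \cite[12.13]{K}.
\end{enumerate}

\subsection{Orbit equivalence relations}
We write $\mathsf E\leqslant_B\mathsf F$ if there is a Borel map $f$ with $x\,\mathsf E\,y\Leftrightarrow f(x)\,\mathsf F\,f(y)$. The orbit equivalence relation of a Borel action of a Polish group $G$ on a standard Borel space $X$ is denoted by $\mathsf E_G^X$. By $\Egrp$ we mean any relation of this form to which all the others are Borel reducible \cite{BK}. No particular realisation will be needed.

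\begin{prop}\label{upper}
For every countable relational $\cL$, we have ${\cong_\cL}\leqslant_B\Egrp$.
\end{prop}

\begin{proof}
Identify $\cQ$ with the subset $[0,\frac12]^{\mathbb N}$ of the compact group $\mathbb T=(\mathbb R/\mathbb Z)^{\mathbb N}$. Let $h\colon M\to N$ be a homeomorphism between closed subsets of $\cQ$. By Tietze's theorem, $h$ and $h\inv$ extend to continuous maps $f,f'\colon\mathbb T\to\cQ$. The homeomorphisms
\[
(u,v)\mapsto(u,v+f(u)),\qquad (u,v)\mapsto(u-f'(v),v),\qquad (u,v)\mapsto (v,u)
\]
of $\mathbb T^2$, applied in this order, take $(m,0)$ to $(h(m),0)$ for every $m\in M$. Hence the embedding $u\mapsto(u,0)$ of $\cQ$ in $\mathbb T^2$ induces a reduction of $\cong_\cL$ to the orbit equivalence relation of the continuous action of the Polish group ${\rm Homeo}(\mathbb T^2)$ on $\mathfrak K_\cL(\mathbb T^2)$.
\end{proof}

\section{Locally Roelcke precompact groups}\label{polish}
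As in \cite{RZ}, Polish groups are parametrised by the standard Borel space of closed subgroups of a universal Polish group $\mathbb G$. Fix a compatible left-invariant metric $d$ on $\mathbb G$ and put $|g|=d(g,1)$, so that $|g\inv|=|g|$ and $|fg|\leqslant|f|+|g|$. On a closed subgroup $G$,
\[
\rho_G(f,g)=\inf\big\{|u|+|v|\;\big|\; u,v\in G\;\&\; g=ufv\big\}
\]
is then a metric compatible with the topology. It induces the \emph{Roelcke uniformity}, whose basic entourages are the sets $\{(f,g)\mid g\in VfV\}$ for identity neighbourhoods $V$ in $G$.

The group $G$ is \emph{Roelcke precompact} if it is totally bounded for $\rho_G$, and \emph{locally Roelcke precompact} if some non-empty open subset is. In the latter case every point has a totally bounded neighbourhood, since translations are uniformly continuous. Evidently both locally compact and Roelcke precompact groups are locally Roelcke precompact.

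\begin{thm}\label{groups}
Let $\cL$ consist of one ternary symbol. The locally Roelcke precompact groups form a Borel set, on which topological isomorphism is Borel reducible to $\cong_\cL$, and hence to $\Egrp$. In particular, these reductions apply to the groups that are locally compact or Roelcke precompact.
\end{thm}

\subsection{The invariant}
Let $G$ be locally Roelcke precompact and let $\widehat G$ be its $\rho_G$-completion. The points of $\widehat G$ with a compact neighbourhood form an open, locally compact set $O_G\supseteq G$. Let $O_G^+=O_G\cup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $O_G$ is compact. We put $\cM_G=(M_G,R_G)$, where $M_G$ is the closure of $G$ in $O_G^+$ and $R_G$ is the closure of $\{(a,b,ab)\mid a,b\in G\}$ in $M_G^3$.

\begin{lem}\label{invariant}
Locally Roelcke precompact Polish groups $G$ and $H$ are topologically isomorphic if and only if $\cM_G$ and $\cM_H$ are homeomorphically isomorphic.
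\end{lem}

\begin{proof}
A topological isomorphism $G\to H$ preserves the Roelcke uniformity. It therefore extends to a homeomorphism $\widehat G\to\widehat H$, and so to a homeomorphism $O_G^+\to O_H^+$, which carries $\cM_G$ onto $\cM_H$.

Conversely, let $\psi\colon\cM_G\to\cM_H$ be a homeomorphic isomorphism. As multiplication in $H$ is continuous, if $(a',b',c')\in R_H$ and $a',b'\in H$, then $c'=a'b'$. So, setting $S=G\cap\psi\inv(H)$, we have
\begin{equation}\label{hom}
\psi(ab)=\psi(a)\psi(b)\in H\qquad\text{for all }a,b\in S.
\end{equation}
By (F1), $S$ is comeagre in $G$. Thus $S$ meets $gS\inv$ for every $g\in G$, that is, $G=SS$. By \eqref{hom}, it follows that $S=G$ and that $\psi$ restricts to a continuous homomorphism $G\to H$. By symmetry, $\psi\inv$ restricts to its continuous inverse.
\end{proof}

\subsection{Definability of the invariant}
Write $s_n=s_n(G)$ for the dense sequence in $G$ given by (F3). For $f,g\in G$,
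\[
\rho_G(f,g)=\inf_n\big(|s_n|+|f\inv s_n\inv g|\big),
\]
which is a Borel function of $(G,f,g)$. Call a pair $(k,m)$, with $m\geqslant1$, \emph{good} for $G$ if the open $\rho_G$-ball of radius $2/m$ about $s_k$ is totally bounded, i.e., if
\[
\forall \epsilon\in\mathbb Q_+\;\exists n\;\forall j\;
\big(\rho_G(s_j,s_k)<2/m\Rightarrow\exists i\leqslant n\;\,\rho_G(s_j,s_i)<\epsilon\big).
\]
This is a Borel condition on $G$, and $G$ is locally Roelcke precompact exactly when some pair is good.

For such $G$ and a good pair, the function
\[
u_{k,m}(z)=\max\{0,\,1/m-\rho_G(z,s_k)\}
\]
on $\widehat G$ has compact support contained in $O_G$. So it defines a continuous function on $O_G^+$ vanishing at $\infty$. For the other pairs, put $u_{k,m}=0$.

These functions separate the points of $O_G^+$. Indeed, given $z\in O_G$ and $z'\neq z$, choose $m$ so that the ball of radius $3/m$ about $z$ has compact closure in $\widehat G$ and omits $z'$, and choose $k$ with $\rho_G(z,s_k)<1/m$. Then $(k,m)$ is good and $u_{k,m}(z)>0=u_{k,m}(z')$.

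Therefore $e_G=(u_{k,m})_{k,m}$ embeds $O_G^+$ in $\cQ$, and it carries $\cM_G$ onto
\[
\Big(\;\ov{\{e_G(s_i)\}_i}\;,\;\;\ov{\big\{\big(e_G(s_i),e_G(s_j),e_G(s_is_j)\big)\big\}_{i,j}}\;\Big).
\]
Each of the points listed is a Borel function of $G$, and hence so is this structure. With Lemma \ref{invariant} and Proposition \ref{upper}, this proves Theorem \ref{groups}.\qed

\section{Reducing an arbitrary Polish group action}\label{actions}
Throughout this section, $G$ is a Polish group acting in a Borel way on a standard Borel space $X$.

\subsection{Unary predicates}
We need a metrizable compactification $C$ of $G$ to which the left translations extend as homeomorphisms. To obtain one, fix a compatible left-invariant metric $d\leqslant1$ on $G$ and consider the $1$-Lipschitz functions $G\to I$ with the topology of pointwise convergence. They form a compact space, which embeds in $\cQ$ by restriction to a countable dense set. Each $a\in G$ acts on this space by the homeomorphism $p\mapsto p(a\inv\,\cdot\,)$. The map $g\mapsto d(g,\cdot)$ is continuous and equivariant. It is an embedding, since $d(g_i,\cdot)\to d(g,\cdot)$ gives $d(g_i,g)\to0$ on evaluating at $g$. Let $C$ be the closure of its image and regard $G\subseteq C\subseteq\cQ$. By (F1), $G$ is a dense $G_\delta$ in $C$.

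Let $U_0=X$, and let $U_1,U_2,\ldots$ be Borel sets separating the points of $X$, listed so that each occurs infinitely often. For $x\in X$, the set
\[
B_n(x)=\{g\in G\mid g\inv x\in U_n\}
\]
is Borel in $C$, so it differs by a meagre set from some open subset of $C$. Let $A_n(x)$ be the closure of that open set. Then, for open $W\subseteq C$,
\[
A_n(x)\cap W\neq\emptyset\iff B_n(x)\cap W\text{ is non-meagre}.
\]
This shows that $A_n(x)$ is determined by $B_n(x)$, that $A_0(x)=C$ and, by (F2), that $x\mapsto A_n(x)$ is Borel. Since $B_n(ax)=aB_n(x)$, it also shows that
\begin{equation}\label{equivariant}
A_n(ax)=aA_n(x)\qquad\text{for all }a\in G.
\end{equation}
Finally, each $A_n(x)\mathbin\triangle B_n(x)$ is meagre, so there is a dense $G_\delta$ subset $D(x)$ of $C$, contained in $G$, such that
\begin{equation}\label{generic}
g\in A_n(x)\iff g\inv x\in U_n\qquad\text{for all }g\in D(x)\text{ and all }n.
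\end{equation}

\begin{prop}\label{unary}
Points $x,y\in X$ lie in the same orbit if and only if the structures $(C,(A_n(x))_n)$ and $(C,(A_n(y))_n)$ are homeomorphically isomorphic.
\end{prop}

\begin{proof}
If $y=ax$, then translation by $a$ is an isomorphism by \eqref{equivariant}. Conversely, given an isomorphism $\theta$, pick $g\in D(x)\cap\theta\inv(D(y))$ and put $h=\theta(g)$. By \eqref{generic}, $g\inv x$ and $h\inv y$ belong to the same sets $U_n$, and so are equal.
\end{proof}

\subsection{Removing the predicates}
For closed $A\subseteq C$, let $Z(A)$ be the product of the cone over $A$ with a square,
\[
Z(A)=\Big(\{(0,0)\}\cup\{(t,tp)\mid 0<t\leqslant1,\;p\in A\}\Big)\times I^2\;\subseteq\; I\times\cQ\times I^2.
\]
Even if $A$ is empty, $Z(A)$ is compact and connected, contains the origin $\mathbf 0$, and is a union of copies of $I^2$. Put $Z=Z(C)$ and $Z_n(x)=Z(A_n(x))$. With $t_0=0$ and $t_n=1/n$ for $n\geqslant 1$, define
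\[
T_n(x)=\{t_n\}\times Z_n(x),\qquad
Y(x)=\big(I\times\{\mathbf 0\}\big)\cup\bigcup_{n\geqslant0}T_n(x).
\]
So $Y(x)$ is a comb with spine $I\times\{\mathbf 0\}$ and teeth $T_n(x)$. It is connected, and it is closed in $I\times Z$ because $T_0(x)=\{0\}\times Z$.

\begin{lem}\label{comb}
If $Y(x)$ and $Y(y)$ are homeomorphic, then some homeomorphism of $Z$ maps $Z_n(x)$ onto $Z_n(y)$ for every $n$.
\end{lem}

\begin{proof}
The arcs $J_n=(t_{n+1},t_n)\times\{\mathbf 0\}$, $n\geqslant1$, are open in $Y(x)$. Every other point of $Y(x)$ lies in a tooth, and hence in a copy of $I^2$. So $\bigcup_nJ_n$ is precisely the set of points having an open neighbourhood homeomorphic to $\mathbb R$. The components of this set are the $J_n$, and the components of its complement are the teeth.

Call two distinct teeth adjacent if both meet the closure of the same $J_n$. The resulting graph consists of the ray $T_1,T_2,T_3,\ldots$ and the isolated vertex $T_0$, and it has no non-trivial automorphism. Thus a homeomorphism $\varphi\colon Y(x)\to Y(y)$ maps $T_n(x)$ onto $T_n(y)$ for every $n\geqslant0$.

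Now fix $n\geqslant 1$. The set $N=\{m\geqslant1\mid U_m=U_n\}$ is infinite and $Z_m(x)=Z_n(x)$ for $m\in N$, whence
\[
\{0\}\times Z_n(x)=T_0(x)\cap\ov{\bigcup_{m\in N}T_m(x)}.
\]
The same holds for $y$, with the same $N$. So the restriction of $\varphi$ to $\{0\}\times Z$ is as required.
\end{proof}

\begin{prop}\label{lower}
The map $x\mapsto Y(x)$ is a Borel reduction of $\mathsf E_G^X$ to homeomorphism of compact, connected, metrizable spaces.
\end{prop}

\begin{proof}
Let $W\subseteq I\times Z$ be open. Then $Y(x)$ meets $W$ if and only if either $W$ meets the spine or one of the sets $\{t_n\}\times Z(\emptyset)$, which does not depend on $x$, or some $A_n(x)$ meets the open set
\[
\{p\in C\mid \exists t\in(0,1]\;\exists q\in I^2\;\,(t_n,t,tp,q)\in W\}.
\]
So the map is Borel.

If $y=ax$, then $(s,t,tp,q)\mapsto(s,t,t(a\cdot p),q)$ is a homeomorphism of $I\times Z$ that fixes the spine. By \eqref{equivariant}, it takes $Y(x)$ onto $Y(y)$.

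Conversely, suppose that $Y(x)$ and $Y(y)$ are homeomorphic, and let $\theta\colon Z\to Z$ be given by Lemma \ref{comb}. We argue as in Proposition \ref{unary}. The points of $Z$ with $t>0$ form a dense open set homeomorphic to $(0,1]\times C\times I^2$. Let $\pi(t,tp,q)=p$ be its projection to $C$. Then $\pi\inv(D(x))$ and $\pi\inv(D(y))$ are comeagre in $Z$, so there is $z\in\pi\inv(D(x))$ with $\theta(z)\in\pi\inv(D(y))$. Put $g=\pi(z)$ and $h=\pi(\theta(z))$. By \eqref{generic}, for every $n$,
\[
g\inv x\in U_n\iff z\in Z_n(x)\iff\theta(z)\in Z_n(y)\iff h\inv y\in U_n.
\]
Hence $g\inv x=h\inv y$, and $x$ and $y$ lie in the same orbit.
\end{proof}

\begin{thm}\label{complete}
For every countable relational language $\cL$, the relations $\cong_\cL$ and $\Egrp$ are Borel bireducible.
\end{thm}

\begin{proof}
Proposition \ref{upper} gives one direction. Proposition \ref{lower} gives $\Egrp\leqslant_B{\cong_\emptyset}$, and $M\mapsto\big(M,(M^{\alpha(R)})_{R\in\cL}\big)$ reduces $\cong_\emptyset$ to $\cong_\cL$.
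\end{proof}

Proposition \ref{lower} applies, in particular, to the Borel action of ${\rm Iso}(\mathbb U)$ on its closed subsets, and Theorem \ref{complete} to the language with one unary and two binary symbols; this is the setting of \cite[Proposition 5]{RZ}. As the spaces $Y(x)$ are connected, we have also reproved the theorem of C.~Chang and S.~Gao \cite{CG} that homeomorphism of continua is complete. Finally, I.~Farah, A.~S.~Toms and A.~T\"ornquist \cite{FTT} showed that homeomorphism of compact metrizable spaces is Borel reducible to affine homeomorphism of metrizable Choquet simplices, and the latter to isomorphism of unital simple AI algebras. So, just as in \cite{RZ}, one obtains Sabok's theorem \cite{S} that $\Egrp$ is Borel reducible to isomorphism of separable, simple, nuclear $C^*$-algebras.

\end{document}
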